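\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}
\newcommand{\proofend}{\hfill$\Box$\par\smallskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{{\sf K}}
\renewcommand{\L}{{\sf L}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\conv}{\mathop{\mathrm{conv}}}

\title{On the largest possible gap between\\ representability and collapsibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{representability} of a simplicial complex is the least $d$
such that the complex is the nerve of convex sets in $\R^d$. It is at
most $2k+1$ for a $k$-dimensional complex. Tancer proved that it is
unbounded on $2$-collapsible complexes.

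We show that $2$-collapsibility does not lower the bound $2k+1$ at all:
for every $k$, this bound is attained by a $2$-collapsible complex,
which can even have arbitrarily large girth. We also show that an
unbounded gap occurs already in the plane: for every $d$ there is an
arrangement of pseudolines, at most $d+1$ through a point, whose nerve
is not the nerve of convex sets in $\R^d$. The largest representability
is $\Theta(n^{1/3})$ for $n$ pseudolines and $\Theta(n^{1/2})$ for
almost-disjoint complexes on $n$ vertices, and it is at least
$n^{1-O(1/d)}$ for $d$-collapsible complexes.

The main tool is a transfer principle. An intersection pattern that is
impossible for convex sets in $\R^d$ stays impossible if we take many
overlapping copies of it and keep a single prescribed intersection in
each copy.
\end{abstract}

\section{Introduction}

\heading{\boldmath $d$-representability. }
The \emph{nerve} of a finite family $(C_v)_{v\in V}$ of nonempty sets is
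the simplicial complex whose faces are the $\sigma\subseteq V$ with
$\bigcap_{v\in\sigma}C_v\neq\emptyset$. A finite complex $\K$ is
\emph{$d$-representable} if it is the nerve of convex sets in $\R^d$.
We write $\rho(\K)$ for the least such $d$. Helly's theorem and its many
relatives are necessary conditions for $d$-representability; see
\cite{Tan13} for a survey.

There is one general sufficient condition. Wegner \cite{Weg67} and
Perel'man \cite{Per85} proved that
\begin{equation}\label{e:wp}
\rho(\K)\le 2\dim\K+1 .
\end{equation}
Tancer \cite{Tan11a} showed that equality holds for the barycentric
subdivision of the $k$-skeleton of the $(2k+2)$-dimensional simplex.
The reason is topological: this skeleton does not embed in $\R^{2k}$.

\heading{\boldmath $d$-collapsibility and good covers. }
Suppose that a face $\sigma$ with at most $d$ vertices, possibly empty,
lies in exactly one maximal face. Deleting all faces that contain
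$\sigma$ is then an \emph{elementary $d$-collapse}. A complex is
\emph{$d$-collapsible} if all of its faces can be deleted by such steps.
Wegner \cite{Weg75} proved that $d$-representable complexes are
$d$-collapsible, and this fact alone implies most of the known
Helly-type theorems. Many of them also hold for \emph{good covers}, that
is, for families of open sets in $\R^d$ all of whose nonempty
intersections are contractible.

We will work with two classes of very simple complexes. A \emph{cycle}
of length $j\ge2$ in $\K$ consists of distinct maximal faces
$\sigma_1,\dots,\sigma_j$ and distinct vertices $y_1,\dots,y_j$ with
$y_i\in\sigma_i\cap\sigma_{i+1}$ (indices modulo $j$). The \emph{girth}
of $\K$ is the length of a shortest cycle. A complex of girth greater
than~$2$ is called \emph{almost-disjoint}. Such complexes are
$2$-collapsible (see \cite{AKMM02,Tan10}, or Lemma~\ref{l:chain} below).

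An \emph{arrangement of pseudolines} is a finite family of graphs of
continuous piecewise linear functions $\R\to\R$ such that every two of
them have exactly one common point, where they cross. Its nerve is
almost-disjoint, and hence $2$-collapsible. It is also the nerve of a
good cover in the plane: truncate the curves beyond all crossings and
replace them by sufficiently thin vertical neighborhoods.

\heading{Earlier work. }
Alon, Kalai, Matou\v{s}ek, and Meshulam \cite{AKMM02} asked whether
representability is bounded by a function of collapsibility.
Matou\v{s}ek and Tancer \cite{MT09} found $d$-collapsible complexes that
are not $(2d-2)$-representable, and they asked in particular about
almost-disjoint complexes. Tancer \cite{Tan10} answered both questions
in the negative, by showing that the representability of a projective
plane of order $q$ tends to infinity with~$q$. His argument rests on
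Pach's selection theorem, whose constant decreases at least
exponentially with the dimension \cite{KKP15}. It therefore gives a
lower bound at most logarithmic in $q$, while (\ref{e:wp}) gives the
upper bound $2q+1$. He also found a good cover in the plane whose nerve
is not $2$-collapsible, and so not $2$-representable \cite{Tan12}.

\heading{Results. }
We determine how large the gap can be in terms of the dimension of the
complex, and we show that it is unbounded already for planar
configurations.

\begin{theorem}\label{t:main}\

{\rm (a) } For all $k\ge1$ and $g\ge2$ there is a $k$-dimensional
complex $\K$ of girth greater than $g$ with $\rho(\K)=2k+1$. In
particular, $\K$ is $2$-collapsible and not $2k$-representable.

{\rm (b) } For all $d\ge1$ and $g\ge2$ there is an arrangement of
pseudolines, at most $d+1$ through any point, whose nerve is not
$d$-representable, although every $g$ of the pseudolines have the same
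nerve as some $g$ straight lines in the plane.
\end{theorem}

Part (a) is best possible by (\ref{e:wp}). It shows that the extreme
case of (\ref{e:wp}) needs no topological obstruction, since $\K$ is
homotopy equivalent to a graph and every $g$ of its vertices span no
cycle. Part (b) says that a pseudoline arrangement may fail to be
stretchable in a very strong sense. Its concurrences cannot be
reproduced even if we allow arbitrary convex sets in a space of any
prescribed dimension.

Next, we measure the gap in terms of the number of vertices. The trivial
upper bound here is $n-1$.

\begin{theorem}\label{t:size}\

{\rm (a) } The maximum of $\rho(\K)$ over almost-disjoint complexes with
at most $n$ vertices is $\Theta(n^{1/2})$.

{\rm (b) } The maximum of $\rho(\K)$ over nerves of arrangements of at
most $n$ pseudolines is $\Theta(n^{1/3})$.

{\rm (c) } For every fixed $d\ge2$ there are $d$-collapsible complexes
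with at most $n$ vertices and $\rho(\K)=\Omega(n^{1-4/(d+3)})$.
\end{theorem}

Both parts of Theorem~\ref{t:main} come from one principle. A
\emph{pattern} is a triple $(U,\Sigma,\TT)$, where $U$ is a finite set,
$\Sigma$ is a nonempty family of nonempty subsets of $U$, and $\TT$ is a
nonempty family of subsets of $U$ with at least two elements each. The
pattern is \emph{forbidden in $\R^d$} if there are no convex sets
$C_u\subseteq\R^d$, $u\in U$, such that
$$
\bigcap_{u\in\sigma}C_u\ne\emptyset\ \mbox{ for all }\sigma\in\Sigma,
\qquad
\bigcap_{u\in\tau}C_u=\emptyset\ \mbox{ for all }\tau\in\TT .
$$

\begin{proposition}\label{p:transfer}
For every pattern $(U,\Sigma,\TT)$ forbidden in $\R^d$ there is a
constant $c$ with the following property. Let $(\varphi_w)_{w\in W}$ be
a nonempty finite family of injective maps from $U$ to a finite set $V$,
and let
$$
\TT^*:=\{\varphi_w(\tau): w\in W,\ \tau\in\TT\}.
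$$
If $|W|\ge c\,|\TT^*|$, then one can choose $\sigma_w\in\Sigma$ for
every $w\in W$ so that no complex with vertex set $V$ that contains all
the sets $\varphi_w(\sigma_w)$ and no member of $\TT^*$ is
$d$-representable.
\end{proposition}

For Theorem~\ref{t:main}(b) the pattern is supplied by the colorful
Helly theorem. For part (a) we prove the following. A complex is
\emph{flag} if every set of pairwise adjacent vertices is a face.

\begin{proposition}\label{p:flag}
For every flag complex $\L$ and every $g\ge2$ there is a complex $\K$ of
girth greater than $g$ such that $\rho(\K)\ge\rho(\L)$, and such that
there is a simplicial map $\K\to\L$ that is injective on every face.
\end{proposition}

Barycentric subdivisions are flag. So we may take for $\L$ the
$k$-dimensional complex of \cite{Tan11a} with $\rho(\L)=2k+1$. Then
$\dim\K\le k$ and $\rho(\K)\ge2k+1$, and Theorem~\ref{t:main}(a) follows
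from (\ref{e:wp}).

The proofs borrow several ideas. Lower bounds on dimension obtained by
counting sign patterns of polynomials go back to Alon, Frankl, and
R\"odl \cite{AFR85}. Alon, Moran, and Yehudayoff \cite{AMY16} applied
this method to subgraphs of incidence graphs, and Lemma~\ref{l:dense}
adapts their argument to nerves. Obtaining large girth by random
deletion is due to Erd\H{o}s \cite{Erd59}. The freedom in perturbing
pseudolines at multiple points is familiar from lower bounds on the
number of arrangements \cite{Knu92}. For $g>2$,
Proposition~\ref{p:flag} uses the acyclic groups of Otto \cite{Ott12}.

\heading{Open problems. }
We have not determined the largest representability of an arbitrary
$2$-collapsible complex on $n$ vertices. Theorem~\ref{t:size}(a) gives
the lower bound $\Omega(n^{1/2})$, but the matching upper bound is
proved only for almost-disjoint complexes. Is
$\rho(\K)=O(n^{1-\varepsilon})$ for all $d$-collapsible $\K$, with
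$\varepsilon=\varepsilon(d)>0$?

For pseudolines with at most $d+1$ through a point, the largest
representability lies between $d+1$ and $2d+1$. We do not know the exact
value. Finally, all of our lower bounds are proved by counting, and it
would be interesting to have explicit examples.

\section{Sparse Copies of a Forbidden Pattern}

This section contains the proof of Proposition~\ref{p:transfer}. We
begin with a standard separation lemma.

\begin{lemma}\label{l:sep}
Let $C_1,\dots,C_j\subseteq\R^d$ be nonempty convex sets with no common
point, and let $P_i\subseteq C_i$ be finite. Then there are affine
functions $f_1,\dots,f_j$ on $\R^d$ such that $f_1+\dots+f_j=0$ and
$f_i>0$ on $P_i$ for every~$i$.
\end{lemma}

\begin{proof}
After adding a point of $C_i$ to $P_i$, we may assume that
$P_i\ne\emptyset$. The compact convex set
$\conv P_1\times\dots\times\conv P_j$ misses the diagonal subspace of
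$(\R^d)^j$. Hence some linear function
$(x_1,\dots,x_j)\mapsto\sum_i u_i(x_i)$ vanishes on the diagonal and is
positive on the product. Let $m_i$ be the minimum of $u_i$ on $P_i$.
Then $\sum_i u_i=0$ and $m:=\sum_i m_i>0$, and we can take
$f_i:=u_i-m_i+m/j$.
\end{proof}

We use Warren's theorem \cite{War68} in the version that allows zero
signs (see \cite{PR93,Alo95}).

\begin{theorem}\label{t:warren}
Consider $m$ real polynomials of degree at most $b$ in $N$ variables,
where $m\ge N\ge1$ and $b\ge1$. The vector of their signs takes at most
$(8ebm/N)^N$ values in $\{-,0,+\}^m$.
\end{theorem}

\heading{Proof of Proposition~\ref{p:transfer}. }
By a \emph{certificate} we mean a system
$f=(f_{\theta,v}:\theta\in\TT^*,\ v\in\theta)$ of affine functions on
$\R^d$ such that $\sum_{v\in\theta}f_{\theta,v}=0$ for every
$\theta\in\TT^*$. The certificates form a real vector space of dimension
$N$, where $1\le N\le(d+1)|U|\,|\TT^*|$. We put $t:=|W|/N$. Thus
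$t\ge c/((d+1)|U|)$, and we can make $t$ as large as we wish by the
choice of~$c$.

Given a certificate $f$, an index $w\in W$, and $u\in U$, we define the
convex set
$$
H_{w,u}:=\{x\in\R^d: f_{\varphi_w(\tau),\varphi_w(u)}(x)>0
\mbox{ for all $\tau\in\TT$ with $u\in\tau$}\},
$$
and we let
$$
A_w(f):=\Bigl\{\sigma\in\Sigma:\
\bigcap_{u\in\sigma}H_{w,u}\ne\emptyset\Bigr\}.
$$
Functions with sum zero cannot all be positive at one point. So
$\bigcap_{u\in\tau}H_{w,u}=\emptyset$ for every $\tau\in\TT$. Since the
pattern is forbidden, it follows that
\begin{equation}\label{e:miss}
|A_w(f)|\le|\Sigma|-1\qquad\mbox{for all $w$ and $f$.}
\end{equation}

The condition $\sigma\in A_w(f)$ says that a system of strict linear
inequalities has a solution, and the shape of this system depends only
on the pattern and on~$d$. By quantifier elimination, there is a number
$b\ge1$, depending only on the pattern and on $d$, such that $A_w(f)$ is
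determined by the signs of $b$ polynomials of degree at most $b$ in the
coordinates of $f$. We apply Theorem~\ref{t:warren} to all of these
$b|W|$ polynomials together. It shows that the sequence
$(A_w(f))_{w\in W}$ takes at most $(8eb^2t)^N$ values as $f$ varies.

Let us call a choice $(\sigma_w)_{w\in W}\in\Sigma^W$ \emph{certified}
if there is a certificate $f$ with $\sigma_w\in A_w(f)$ for all $w$. By
(\ref{e:miss}), the number of certified choices is at most
$$
(8eb^2t)^N(|\Sigma|-1)^{|W|}
=\bigl(8eb^2t\,(|\Sigma|-1)^t\bigr)^N .
$$
For $t$ sufficiently large this is smaller than
$|\Sigma|^{tN}=|\Sigma^W|$. So we can fix a choice $(\sigma_w)$ that is
not certified.

Suppose that convex sets $(C_v)_{v\in V}$ in $\R^d$ represent a complex
that contains every $\varphi_w(\sigma_w)$ and no member of $\TT^*$. For
each $w$ we pick a point
$x_w\in\bigcap_{v\in\varphi_w(\sigma_w)}C_v$, and we put
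$$
P_v:=\{x_w: v\in\varphi_w(\sigma_w)\}\subseteq C_v .
$$
Applying Lemma~\ref{l:sep} to each $\theta\in\TT^*$, we get a
certificate $f$ with $f_{\theta,v}>0$ on $P_v$. Then $x_w\in H_{w,u}$
for all $u\in\sigma_w$, and so $\sigma_w\in A_w(f)$ for every $w$. This
means that the choice is certified, which is a contradiction.
\proofend

\section{Representability and Girth}

Now we prove Proposition~\ref{p:flag}. We need copies of $\L$ that share
their non-edges heavily, while their faces meet as little as possible.
The copies will be indexed by the elements of a group.

If a group $G$ is generated by a set $S$ and $\alpha\subseteq S$, we
write $G[\alpha]$ for the subgroup generated by $\alpha$; in particular,
$G[\emptyset]=\{1\}$.

\begin{lemma}[Otto \cite{Ott12}]\label{l:otto}
For every finite set $S$ and every $g\ge2$ there is a finite group $G$,
generated by pairwise distinct involutions identified with the elements
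of $S$, that has the following property. For $2\le j\le g$ there are no
$w_1,\dots,w_j\in G$ and $\alpha_1,\dots,\alpha_j\subseteq S$ such that,
for all $i$ modulo $j$,
$$
w_{i+1}\in w_iG[\alpha_i],\qquad w_{i+1}\ne w_i,\qquad
\alpha_i\cap\alpha_{i+1}=\emptyset .
$$
\end{lemma}

Otto proves more. He constructs finite groups without \emph{coset
cycles} of length $2,\dots,g$, where a coset cycle is defined by the
conditions $w_{i+1}\in w_iG[\alpha_i]$ and
$$
w_iG[\alpha_{i-1}\cap\alpha_i]\cap
w_{i+1}G[\alpha_i\cap\alpha_{i+1}]=\emptyset .
$$
The lemma is the special case in which consecutive sets $\alpha_i$ are
disjoint. For $g=2$ one can simply take $G=(\mathbb{Z}/2\mathbb{Z})^S$.
So the almost-disjoint case of Theorem~\ref{t:main}(a) does not depend
on Otto's theorem.

\heading{Proof of Proposition~\ref{p:flag}. }
If $\L$ is a simplex, we take $\K=\L$. Otherwise we put
$d:=\rho(\L)-1\ge0$. Let $U$ be the vertex set of $\L$, let $\Sigma$ be
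the family of its maximal faces, and let $\TT$ be the family of its
non-edges. Since $\L$ is flag, convex sets that satisfy the conditions
given by $\Sigma$ and $\TT$ have nerve exactly $\L$. Hence the pattern
$(U,\Sigma,\TT)$ is forbidden in $\R^d$. Let $c$ be the corresponding
constant from Proposition~\ref{p:transfer}, and let $m\ge c\,|\TT|$ be
an integer.

We apply Lemma~\ref{l:otto} with $S:=\TT\times[m]$, where
$[m]=\{1,\dots,m\}$. For $u\in U$ we put
$$
\alpha(u):=\{(\tau,i)\in S: u\in\tau\}.
$$
If $u$ and $u'$ are adjacent in $\L$, then no non-edge contains both of
them, and so $\alpha(u)\cap\alpha(u')=\emptyset$. We define
$$
W:=G,\qquad \varphi_w(u):=\bigl(u,\ wG[\alpha(u)]\bigr),
\qquad V:=\{\varphi_w(u): w\in W,\ u\in U\}.
$$

For $\tau\in\TT$, the subgroup $G[\{\tau\}\times[m]]$ has more than $m$
elements, and it is contained in $G[\alpha(u)]$ for both $u\in\tau$. The
pair $\varphi_w(\tau)$ therefore depends only on the left coset of this
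subgroup that contains $w$. Consequently
$$
|\TT^*|\le|\TT|\,|G|/m\le|W|/c .
$$
Let $(\sigma_w)_{w\in W}$ be the choice given by
Proposition~\ref{p:transfer}. We let $\K$ be the complex with vertex set
$V$ generated by the faces $\varphi_w(\sigma_w)$ and by the singletons.

The projection onto the first coordinate is a simplicial map $\K\to\L$,
injective on every face. It sends each member of $\TT^*$ to a non-edge
of $\L$, so $\K$ contains no member of $\TT^*$. Thus $\K$ is not
$d$-representable, that is, $\rho(\K)\ge\rho(\L)$.

It remains to check the girth. Consider a cycle of length $j\le g$ in
$\K$. Its faces have at least two vertices each, so they are
$\varphi_{w_i}(\sigma_{w_i})$ for some distinct $w_1,\dots,w_j$. Its
vertices have the form
$$
y_i=\varphi_{w_i}(u_i)=\varphi_{w_{i+1}}(u_i),
\qquad u_i\in\sigma_{w_i}\cap\sigma_{w_{i+1}} ,
$$
and hence $w_{i+1}\in w_iG[\alpha(u_i)]$. The distinct vertices $y_i$
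and $y_{i+1}$ both lie in $\varphi_{w_{i+1}}(\sigma_{w_{i+1}})$.
Therefore $u_i$ and $u_{i+1}$ are distinct and adjacent in $\L$, and
$\alpha(u_i)\cap\alpha(u_{i+1})=\emptyset$. This is excluded by
Lemma~\ref{l:otto}.
\proofend

\section{Nerves of Pseudolines}

The goal of this section is Theorem~\ref{t:main}(b). The next lemma
replaces every line of a configuration by a bundle of three pseudolines.
At each point we may decide freely which member of the bundle passes
through it.

\begin{lemma}\label{l:bundle}
Let $P$ be a finite set of points and $\LL$ a finite set of lines in the
plane. For every $p\in P$, let $S_p\subseteq\LL\times[3]$ contain
exactly one pair $(\ell,i)$ for each line $\ell\in\LL$ through $p$, and
no other pairs. Then there is an arrangement of pseudolines indexed by
$\LL\times[3]$ in which three or more pseudolines have a common point if
and only if their indices lie in a single set $S_p$.
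\end{lemma}

\begin{proof}
After a generic projective transformation, the lines $\ell\in\LL$ are
graphs of affine functions $h_\ell$ with distinct slopes. Let $Z$
consist of $P$ and all crossings of the lines, and let $x(z)$ denote the
first coordinate of $z\in Z$. For each $z\in Z$ and each line $\ell$
through $z$ we choose numbers
$$
a_{z,\ell,1}<a_{z,\ell,2}<a_{z,\ell,3}.
$$
We set $a_{z,\ell,i}=0$ if $z\in P$ and $(\ell,i)\in S_z$, and we choose
all the other numbers generically.

Fix a small $\eta>0$ and a number $M>\max_{z\in Z}x(z)+\eta$. For each
$\ell$ we take bounded continuous piecewise linear functions
$u_{\ell,1},u_{\ell,2},u_{\ell,3}$ with the following properties:

(i) $u_{\ell,i}=a_{z,\ell,i}$ on $[x(z)-\eta,x(z)+\eta]$ for every
$z\in Z\cap\ell$;

(ii) $u_{\ell,1}<u_{\ell,2}<u_{\ell,3}$ on $(-\infty,M]$;

(iii) the triple $(u_{\ell,1},u_{\ell,2},u_{\ell,3})$ moves linearly
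from $(1,2,3)$ to $(4,2,1)$ on $[M,M+1]$, and it is constant afterwards.

\noindent
The pseudoline with index $(\ell,i)$ is the graph of
$h_\ell+\varepsilon u_{\ell,i}$, where $\varepsilon>0$ is sufficiently
small.

Two curves from the same bundle cross exactly once, and the three
crossings within a bundle are distinct. For $\ell\ne\ell'$, the
difference of the functions defining $(\ell,i)$ and $(\ell',i')$ is
strictly monotone and unbounded in both directions. So these two curves
also cross exactly once, and the crossing tends to $\ell\cap\ell'$ as
$\varepsilon\to0$. The curves with indices in $S_p$ pass through $p$.

Now suppose that three curves have a common point. They are not all from
one bundle, so the point is close to some $z\in Z$, and the underlying
lines pass through $z$. Near $z$ the curves of one bundle are disjoint.
Hence the three underlying lines are distinct, with slopes
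$s_1,s_2,s_3$, say. By (i), near $z$ the three curves are vertical
translates of these lines by $\varepsilon a_1,\varepsilon
a_2,\varepsilon a_3$, where $a_1,a_2,a_3$ are among the chosen numbers.
They are concurrent only if
$$
(s_2-s_3)a_1+(s_3-s_1)a_2+(s_1-s_2)a_3=0 .
$$
By genericity this forces $a_1=a_2=a_3=0$. So $z\in P$, and all three
indices belong to $S_z$.
\end{proof}

\heading{Proof of Theorem~\ref{t:main}(b). }
Let $U:=[d+1]\times[3]$. Let $\TT$ consist of the $d+1$ triples
$\{a\}\times[3]$, and let $\Sigma$ consist of all sets that have exactly
one element in each of these triples. The colorful Helly theorem
\cite{Lov74,Bar82} states that if $d+1$ finite families of convex sets
in $\R^d$ are such that every choice of one set from each family has a
common point, then one of the families has a common point. So this
pattern is forbidden in $\R^d$. Let $c$ be its constant from
Proposition~\ref{p:transfer}.

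Let $m$ be large, and let $\LL$ be the set of lines with slopes
$1,\dots,d+1$ that meet the grid $[m]^2$. Then $|\LL|\le Bm$, where
$B:=(d+2)^2$. We select each point of the grid independently with
probability $2cB/m$. The expected number of selected points is $2cBm$.
A cycle through $j$ points in the incidence graph of the grid and $\LL$
is determined by its $j$ lines. So the expected number of cycles through
at most $g$ points, all of them selected, is at most
$$
\sum_{j\le g}(Bm)^j(2cB/m)^j ,
$$
which does not depend on $m$. We delete a point from each such cycle.
For large $m$, some outcome leaves a set $P$ with $|P|\ge cBm\ge c|\LL|$
such that the incidence graph of $P$ and $\LL$ has no cycle through at
most $g$ points.

We put $W:=P$ and $V:=\LL\times[3]$. For $p\in P$ we let
$\varphi_p(a,i):=(\ell,i)$, where $\ell$ is the line of slope $a$
through~$p$. Every member of $\TT^*$ has the form $\{\ell\}\times[3]$,
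so $|W|\ge c\,|\TT^*|$. Let $(\sigma_p)_{p\in P}$ be the choice given by
Proposition~\ref{p:transfer}, and apply Lemma~\ref{l:bundle} with
$S_p:=\varphi_p(\sigma_p)$. At most $d+1$ of the resulting pseudolines
pass through any point. Their nerve contains every $S_p$ and no triple
$\{\ell\}\times[3]$, and so it is not $d$-representable.

Finally, consider at most $g$ of the pseudolines. We form the bipartite
graph in which such a pseudoline is joined to $p\in P$ if its index lies
in $S_p$. A cycle in this graph would project to a closed walk without
backtracking, through at most $g$ points, in the incidence graph of $P$
and $\LL$. There is no such walk, so the bipartite graph is a forest.

We discard the isolated points of this forest, root each tree at a
pseudoline, and process the nodes from the roots downwards. A root
receives a generic straight line. A point node receives a generic point
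on the line of its parent. Any other pseudoline receives a generic line
through the point of its parent. Every two of these lines cross, and
three or more of them are concurrent exactly when they are adjacent to a
common point node. So they have the required nerve.
\proofend

\section{Representability Versus the Number of Vertices}

It remains to prove Theorem~\ref{t:size}.

\heading{Lower bounds. }
Proposition~\ref{p:transfer} gives no useful control of $c$ as $d$
grows. So we now count in a different way, and treat the points of the
representation as variables too.

Consider finite sets $P$ and $\LL$ with an arbitrary incidence relation
between them, and let $I\ge1$ be the number of incident pairs. A
\emph{splitting} is a map $\chi$ that assigns a color
$\chi(p,\ell)\in[3]$ to every incident pair. It defines the sets
$$
S_p:=\{(\ell,\chi(p,\ell)):\ell\mbox{ is incident to }p\}
\subseteq\LL\times[3].
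$$
We say that a complex with vertex set $\LL\times[3]$ \emph{realizes}
$\chi$ if it contains every $S_p$ and no triple $\{\ell\}\times[3]$.

\begin{lemma}\label{l:dense}
There is a splitting such that every complex $\K$ realizing it satisfies
$$
\rho(\K)\ge\left\lfloor\frac{I}{40(|P|+|\LL|)}\right\rfloor .
$$
\end{lemma}

\begin{proof}
We may assume that the right-hand side equals $d+1$ for some $d\ge0$.
Suppose that $\chi$ is realized by the nerve of convex sets in $\R^d$.
For each $p$ we pick a point $x_p$ common to the sets indexed by $S_p$.
Lemma~\ref{l:sep} gives affine functions $f_{\ell,i}$ with
$f_{\ell,1}+f_{\ell,2}+f_{\ell,3}=0$ and
$$
f_{\ell,\chi(p,\ell)}(x_p)>0\qquad
\mbox{for all incident pairs $(p,\ell)$.}
$$
The points and the functions are described by $N:=d|P|+2(d+1)|\LL|$ real
variables, and $t:=I/N\ge20$.

The values $f_{\ell,i}(x_p)$, for incident pairs $(p,\ell)$ and
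$i\in[3]$, are $3I$ polynomials of degree at most $2$ in these
variables. By Theorem~\ref{t:warren} they have at most $(48et)^N$ sign
vectors. At most two of the three values belonging to one incident pair
are positive, so each sign vector is compatible with at most $2^I$
splittings. Since $48et<(3/2)^t$ for $t\ge20$, the number of splittings
realized in $\R^d$ is at most
$$
(48et)^N\,2^I<(3/2)^{tN}\,2^I=3^I .
$$
Hence some splitting is not realized by any $d$-representable complex.
\end{proof}

To verify collapsibility we use a variant of a result of Matou\v{s}ek
and Tancer \cite{MT09}, who proved that the nerve of sets of size at
most $d$ is $d$-collapsible. The induction in the proof follows
\cite{Tan11b}.

\begin{lemma}\label{l:chain}
Let $s\ge2$, and let $(F_v)_{v\in V}$ be a finite family of nonempty
finite sets such that every $s$ of them have at most $s-1$ common
elements. Then the nerve of the family is $(2s-2)$-collapsible.
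\end{lemma}

\begin{proof}
We prove a more general statement. Let the $F_v$ be subsets of a finite
set $X$, where empty sets are ignored in forming the nerve. Suppose that
every chain
$$
X\supsetneq F_{v_1}\supsetneq F_{v_1}\cap F_{v_2}\supsetneq\dots
\supsetneq F_{v_1}\cap\dots\cap F_{v_j}\ne\emptyset
$$
has $j\le d$. We claim that the nerve is then $d$-collapsible. This
implies the lemma. Indeed, under its hypothesis the intersection of the
first $s$ sets of a chain has at most $s-1$ elements, and so
$j\le s+(s-2)$.

We use induction on the number of sets. If all nonempty $F_v$ equal $X$,
the nerve is a simplex, and we collapse the empty face. Otherwise we
choose $v$ with $\emptyset\ne F_v\ne X$. The link of $v$ is the nerve of
the sets $F_u\cap F_v$, $u\ne v$. Regarded as subsets of $F_v$, these
sets have no chain longer than $d-1$, so the link is
$(d-1)$-collapsible. By adding $v$ to each face collapsed in the link,
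we obtain elementary $d$-collapses that delete exactly the faces
containing $v$. What is left is the nerve of the other sets, which is
$d$-collapsible by induction.
\end{proof}

With $s=2$ and with $F_v$ the set of maximal faces containing $v$, the
lemma shows that almost-disjoint complexes are $2$-collapsible.

\heading{Proof of the lower bounds in Theorem~\ref{t:size}. }
In each case we take the splitting from Lemma~\ref{l:dense} for a
suitable incidence relation.

For (a), let $(P,\LL)$ be a projective plane of order $q$, where $q$ is
the largest prime with $3(q^2+q+1)\le n$. Then $q=\Theta(n^{1/2})$. The
complex generated by the sets $S_p$ and the singletons is
almost-disjoint, and it realizes the splitting. Its representability is
at least $\lfloor(q+1)/80\rfloor$.

For (b), let $r:=\lfloor(n/3)^{1/3}\rfloor$ and $P:=[r]\times[2r^2]$,
and let $\LL$ consist of the lines $y=ax+b$ with $a\in[r]$ and
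$b\in[r^2]$. There are $2r^3$ points, $r^3$ lines, and $r^4$ incidences.
Lemma~\ref{l:bundle} yields an arrangement of $3r^3\le n$ pseudolines
whose nerve realizes the splitting. Its representability is at least
$\lfloor r/120\rfloor$.

For (c), let $s:=\lfloor d/2\rfloor+1$. There is a bipartite graph with
parts $P$ and $\LL$ of size $\lfloor n/3\rfloor$ that has
$\Omega(n^{2-2/(s+1)})$ edges and contains no $K_{s,s}$ \cite{ES74}. We
use it as the incidence relation. Let $F_{\ell,i}$ consist of all $p$
with $\chi(p,\ell)=i$, together with one new element that belongs to no
other set. The nerve $\K$ of these sets realizes $\chi$. Every $s$ of
the sets have at most $s-1$ common elements, and $2s-2\le d$. So $\K$ is
$d$-collapsible by Lemma~\ref{l:chain}. Finally,
$\rho(\K)=\Omega(n^{1-2/(s+1)})$ and $2/(s+1)\le4/(d+3)$.
\proofend

\heading{Upper bounds. }
We show that small faces, and also vertices lying in few maximal faces,
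can be removed from a complex at an additive cost. For a complex without
vertices we put $\rho=0$.

\begin{lemma}\label{l:union}
For any two complexes, $\rho(\K\cup\L)\le\rho(\K)+\rho(\L)+1$.
\end{lemma}

\begin{proof}
Let $\K$ be represented by sets $A_v\subseteq\R^a$ and $\L$ by sets
$B_v\subseteq\R^b$. We put $A_v=\emptyset$ if $v$ is not a vertex of
$\K$, and similarly for $B_v$. In $\R^a\times\R^b\times\R$ we define
$$
C_v:=\conv\bigl((A_v\times\{0\}\times\{0\})\cup
(\{0\}\times B_v\times\{1\})\bigr).
$$
Every face of $\K\cup\L$ is a face of the nerve of the $C_v$.
Conversely, let $(x,y,t)$ be a common point of the $C_v$, $v\in\sigma$.
If $t<1$, then $x/(1-t)\in A_v$ for all $v\in\sigma$, and so
$\sigma\in\K$. If $t=1$, then $y\in B_v$ for all $v\in\sigma$, and so
$\sigma\in\L$.
\end{proof}

\begin{lemma}\label{l:peel}
Let $X$ be a set of vertices of $\K$, each of which lies in at most $s$
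maximal faces. Let $\K'$ be the subcomplex induced by the remaining
vertices. Then $\rho(\K)\le\rho(\K')+2s$.
\end{lemma}

\begin{proof}
Let $\K'$ be represented by sets $A_v\subseteq\R^a$. For every maximal
face $\sigma$ of $\K$ we choose a point $x_\sigma\in\R^a$ that lies in
all $A_v$ with $v\in\sigma\setminus X$. We also choose a point
$y_\sigma=(t_\sigma,t_\sigma^2,\dots,t_\sigma^{2s})$, with the numbers
$t_\sigma$ all distinct. We put
$$
C_v:=\conv\{(x_\sigma,y_\sigma):v\in\sigma\}\subseteq\R^{a+2s}.
$$
Every face of $\K$ is a face of the nerve of the $C_v$. Conversely,
suppose that $(x,y)\in C_v$ for all $v\in\tau$. If
$\tau\cap X=\emptyset$, then $x\in A_v$ for all $v\in\tau$, and so
$\tau\in\K'$.

Otherwise we fix $u\in\tau\cap X$, and we let $\mathcal{M}$ be the set
of maximal faces containing $u$. The polynomial
$\prod_{\sigma\in\mathcal{M}}(t-t_\sigma)^2$ has degree at most $2s$. It
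defines an affine function on $\R^{2s}$ that vanishes at $y_\sigma$ for
$\sigma\in\mathcal{M}$ and is positive at all the other $y_\sigma$. This
function vanishes at $y$, because $(x,y)\in C_u$. Hence, for every
$v\in\tau$, the point $y$ is a convex combination of the points
$y_\sigma$ with $v\in\sigma\in\mathcal{M}$. The points $y_\sigma$,
$\sigma\in\mathcal{M}$, are affinely independent, so the coefficients
are the same for all $v$. Any $\sigma$ with a positive coefficient
therefore contains $\tau$.
\end{proof}

\heading{Proof of the upper bounds in Theorem~\ref{t:size}. }
For (a), we put $s:=\lceil n^{1/2}\rceil$ and write $\K=\K_1\cup\K_2$.
Here $\K_1$ is generated by the maximal faces with at most $s$ vertices,
and $\K_2$ by the other maximal faces. By (\ref{e:wp}),
$\rho(\K_1)\le2s-1$. The maximal faces containing a given vertex are
disjoint apart from that vertex. So every vertex lies in at most
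$(n-1)/s\le s$ maximal faces of $\K_2$, and Lemma~\ref{l:peel} gives
$\rho(\K_2)\le2s$. By Lemma~\ref{l:union},
$$
\rho(\K)\le4\lceil n^{1/2}\rceil .
$$

For (b) we consider a slightly larger class. Given an arrangement of at
most $n$ pseudolines and a finite point set $Q$, we form the complex
$\K$ generated by the sets $\{\gamma:p\in\gamma\}$, $p\in Q$, where
$\gamma$ ranges over the pseudolines. Let $R(n)$ be the largest
representability of such a complex. The class contains the nerves of all
arrangements, and it is closed under taking induced subcomplexes.

Let $Q'$ consist of the points of $Q$ that lie on more than $n^{1/3}$
pseudolines, and let $I$ be the number of incidences between $Q'$ and
the pseudolines. The Szemer\'edi--Trotter theorem for pseudolines
\cite{CEG90,Sze97} gives
$$
I=O\bigl(|Q'|^{2/3}n^{2/3}+|Q'|+n\bigr).
$$
Since $|Q'|\le I/n^{1/3}$, it follows that $I\le Cn^{4/3}$ for an
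absolute constant $C$ and all sufficiently large~$n$.

We write $\K=\K_1\cup\K_2$, where $\K_1$ is generated by the points of
$Q\setminus Q'$ and $\K_2$ by the points of $Q'$. By (\ref{e:wp}),
$\rho(\K_1)\le2n^{1/3}$. At most $n/2$ pseudolines contain more than
$2Cn^{1/3}$ points of $Q'$. We remove all the other vertices of $\K_2$
by Lemma~\ref{l:peel}, and we get
$\rho(\K_2)\le R(\lfloor n/2\rfloor)+4Cn^{1/3}$. Now
Lemma~\ref{l:union} yields
$$
R(n)\le R(\lfloor n/2\rfloor)+O(n^{1/3}),
$$
and hence $R(n)=O(n^{1/3})$.
\proofend

\begin{thebibliography}{AKMM02}

\bibitem[AFR85]{AFR85}
N.~Alon, P.~Frankl, and V.~R\"odl.
\newblock Geometrical realization of set systems and probabilistic
communication complexity.
\newblock In {\em Proc. 26th IEEE Sympos. Found. Comput. Sci.}, pages
277--280, 1985.

\bibitem[AKMM02]{AKMM02}
N.~Alon, G.~Kalai, J.~Matou\v{s}ek, and R.~Meshulam.
\newblock Transversal numbers for hypergraphs arising in geometry.
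\newblock {\em Adv. in Appl. Math.}, 29:79--101, 2002.

\bibitem[Alo95]{Alo95}
N.~Alon.
\newblock Tools from higher algebra.
\newblock In {\em Handbook of Combinatorics}, pages 1749--1783.
Elsevier, Amsterdam, 1995.

\bibitem[AMY16]{AMY16}
N.~Alon, S.~Moran, and A.~Yehudayoff.
\newblock Sign rank versus {VC} dimension.
\newblock In {\em Proc. 29th Conference on Learning Theory}, 2016.
arXiv:1503.07648.

\bibitem[B\'ar82]{Bar82}
I.~B\'ar\'any.
\newblock A generalization of {C}arath\'eodory's theorem.
\newblock {\em Discrete Math.}, 40:141--152, 1982.

\bibitem[CEG$^+$90]{CEG90}
K.~Clarkson, H.~Edelsbrunner, L.~Guibas, M.~Sharir, and E.~Welzl.
\newblock Combinatorial complexity bounds for arrangements of curves and
spheres.
\newblock {\em Discrete Comput. Geom.}, 5:99--160, 1990.

\bibitem[Erd59]{Erd59}
P.~Erd\H{o}s.
\newblock Graph theory and probability.
\newblock {\em Canad. J. Math.}, 11:34--38, 1959.

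\bibitem[ES74]{ES74}
P.~Erd\H{o}s and J.~Spencer.
\newblock {\em Probabilistic Methods in Combinatorics}.
\newblock Academic Press, New York, 1974.

\bibitem[KKP$^+$15]{KKP15}
R.~Karasev, J.~Kyn\v{c}l, P.~Pat\'ak, Z.~Pat\'akov\'a, and M.~Tancer.
\newblock Bounds for {P}ach's selection theorem and for the minimum
solid angle in a simplex.
\newblock {\em Discrete Comput. Geom.}, 54:610--636, 2015.

\bibitem[Knu92]{Knu92}
D.~E. Knuth.
\newblock {\em Axioms and Hulls}.
\newblock Lecture Notes in Computer Science 606. Springer, Berlin, 1992.

\bibitem[Lov74]{Lov74}
L.~Lov\'asz.
\newblock Problem 206.
\newblock {\em Matematikai Lapok}, 25:181, 1974.

\bibitem[MT09]{MT09}
J.~Matou\v{s}ek and M.~Tancer.
\newblock Dimension gaps between representability and collapsibility.
\newblock {\em Discrete Comput. Geom.}, 42:631--639, 2009.
Preprint version: On the gap between representability and
collapsibility, arXiv:0803.3520.

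\bibitem[Ott12]{Ott12}
M.~Otto.
\newblock Highly acyclic groups, hypergraph covers, and the guarded
fragment.
\newblock {\em J. ACM}, 59(1), Article 5, 2012.

\bibitem[Per85]{Per85}
G.~Ya. Perel'man.
\newblock Realization of abstract $k$-skeletons as $k$-skeletons of
intersections of convex polyhedra in $\R^{2k-1}$ (in Russian).
\newblock In {\em Geometric Questions in the Theory of Functions and
Sets}. Kalinin, 1985.

\bibitem[PR93]{PR93}
R.~Pollack and M.-F. Roy.
\newblock On the number of cells defined by a set of polynomials.
\newblock {\em Mathematika}, 40:1--5, 1993.

\bibitem[Sz\'e97]{Sze97}
L.~Sz\'ekely.
\newblock Crossing numbers and hard {E}rd\H{o}s problems in discrete
geometry.
\newblock {\em Combin. Probab. Comput.}, 6:353--358, 1997.

\bibitem[Tan10]{Tan10}
M.~Tancer.
\newblock Non-representability of finite projective planes by convex
sets.
\newblock {\em Proc. Amer. Math. Soc.}, 138:3285--3291, 2010.
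arXiv:0908.4038.

\bibitem[Tan11a]{Tan11a}
M.~Tancer.
\newblock $d$-representability of simplicial complexes of fixed
dimension.
\newblock {\em J. Comput. Geom.}, 2:183--188, 2011. arXiv:1107.1170.

\bibitem[Tan11b]{Tan11b}
M.~Tancer.
\newblock Strong $d$-collapsibility.
\newblock {\em Contrib. Discrete Math.}, 6(2):32--35, 2011.

\bibitem[Tan12]{Tan12}
M.~Tancer.
\newblock A counterexample to {W}egner's conjecture on good covers.
\newblock {\em Discrete Comput. Geom.}, 47:266--274, 2012.

\bibitem[Tan13]{Tan13}
M.~Tancer.
\newblock Intersection patterns of convex sets via simplicial complexes:
a survey.
\newblock In {\em Thirty Essays on Geometric Graph Theory}, pages
521--540. Springer, New York, 2013. arXiv:1102.0417.

\bibitem[War68]{War68}
H.~E. Warren.
\newblock Lower bounds for approximation by nonlinear manifolds.
\newblock {\em Trans. Amer. Math. Soc.}, 133:167--178, 1968.

\bibitem[Weg67]{Weg67}
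G.~Wegner.
\newblock {\em Eigenschaften der Nerven homologisch-einfacher Familien
im $\R^n$}.
\newblock PhD thesis, Universit\"at G\"ottingen, 1967.

\bibitem[Weg75]{Weg75}
G.~Wegner.
\newblock $d$-collapsing and nerves of families of convex sets.
\newblock {\em Arch. Math.}, 26:317--321, 1975.

\end{thebibliography}
\end{document}
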